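# The semidiscrete central limit theorem with arbitrarily many atoms: optimal Berry–Esseen bounds and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Barrio, González-Sanz and Loubes proved a central limit theorem for the empirical transport cost $T(P_n,Q)$ when $P$ has a fixed finite support. Let $Q$ have a density bounded above and below on a convex body in $\mathbb R^d$, and let the cost be Lipschitz and semiconcave. We prove a Berry–Esseen bound with no assumption on the positions or weights of the atoms of $P$. For $m$ atoms and $d\ge3$, its order is $(m\wedge n)^{1-2/d}/\sqrt n$, which is optimal.

For the quadratic cost and a fixed compactly supported $P$, the limit theorem holds in dimension four if and only if $P$ is singular. For $d\ge5$ it holds if $P$ is discrete with masses $p_i=o(i^{-2(d-1)/(d+2)})$, and $o$ cannot be replaced by $O$. A gluing argument extends the sufficient conditions to non-Gaussian limits and contains the original theorem.

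## 1. Introduction

Throughout, $\mathcal X$ is a compact metric space and $\mathcal Y$ is a Polish space, carrying probability measures $P$ and $Q$. The cost $c:\mathcal X\times\mathcal Y\to[0,\infty)$ is continuous, the family $\{c(\cdot,y)\}_y$ is equicontinuous, and $c(x,\cdot)\in L^1(Q)$ for all $x$. For finite $\mathcal X$ these are the assumptions of [1].

Write $T(P,Q)$ for the optimal transport cost, $\mu f=\int f\,d\mu$, and $P_n$ for the empirical measure of an i.i.d. sample $X_1,\dots,X_n$ from $P$. Let $\mathrm{Opt}$ be the set of continuous $f$ on $\operatorname{supp}P$ maximizing $Pf+Qf^c$, where $f^c(y)=\min_x\{c(x,y)-f(x)\}$. We study the statement

$$
\sqrt n\,\big(T(P_n,Q)-T(P,Q)\big)\ \Rightarrow\ \sup_{f\in \mathrm{Opt}}\mathbb G_P(f),\tag{CLT}
$$

where $\mathbb G_P$ is the $P$-Brownian bridge. The obstacle to (CLT) is the bias

$$b_n(P,Q)=\mathbb E\,T(P_n,Q)-T(P,Q)\ge0 .$$

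### Previous results

- Theorem 2.4 of [1], extending [2], proves (CLT) for finitely supported $P$.
- Hundrieser, Klatt, Munk and Staudt [4] prove (CLT) for bounded costs when the $c$-concave functions form a $P$-Donsker class. This covers countable supports with $\sum_i\sqrt{p_i}<\infty$ (see also [3]), a condition that forces the ordered masses to be $o(i^{-2})$. It also covers smooth costs when one measure lives in dimension at most three.
- Limit theorems centered at $\mathbb E\,T(P_n,Q)$ hold in all dimensions [5], but do not control the bias.
- For $m$ atoms the general bound on $b_n$ has order $\sqrt{m/n}$ [1, 6]. For arbitrary $P$ and smooth costs, the bounds are $n^{-1/2}$, $n^{-1/2}\log n$ and $n^{-2/d}$ for $d\le3$, $d=4$ and $d\ge5$ respectively [6, 7]. Sharper low-dimensional bounds are known for regular densities with a smooth, strongly convex Brenier potential [8].
- The recent limit theorems for potentials and their functionals [9, 10] assume such smoothness and $d\le3$. See [11] for a survey.

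I know of no earlier Berry–Esseen bound with sharp dependence on the support size, and of no characterization of (CLT) in dimension four.

### New results

Call $(c,Q)$ **$d$-regular** if, for some $\Lambda$:

- $\mathcal Y=K$ is a convex body in $\mathbb R^d$, and $Q$ has a density with values in $[1/\Lambda,\Lambda]$;
- $c\le\Lambda$, each $c(x,\cdot)$ is $\Lambda$-Lipschitz, and $\Lambda|y|^2-c(x,y)$ is convex in $y$.

The cost condition holds for $C^2$ costs on compact sets, in particular for $|x-y|^p$ with $p\ge2$. The **quadratic case** means $\mathcal X,\mathcal Y\subset\mathbb R^d$ and $c=|x-y|^2/2$.

Let $N_n$ be the number of distinct values among $X_1,\dots,X_n$, and let $\kappa_n=\mathbb EN_n$. Always $\kappa_n\le n$, and $\kappa_n\le m$ if $P$ is supported on $m$ points. Put

$$s_1(t)=1,\qquad s_2(t)=1+\log t,\qquad s_d(t)=t^{1-2/d}\quad(d\ge3).$$

For regular $(c,Q)$, the potential $f\in\mathrm{Opt}$ is unique up to constants (Section 2). Define

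$$R_n=T(P_n,Q)-T(P,Q)-(P_n-P)f\ge0,\qquad \sigma^2=\operatorname{Var}_Pf,$$

so that $\mathbb ER_n=b_n$. If $\sigma>0$, set

$$\mathcal K_n(P)=\sup_z\Big|\mathbb P\Big(\tfrac{\sqrt n}{\sigma}\big(T(P_n,Q)-T(P,Q)\big)\le z\Big)-\Phi(z)\Big|.$$

**Theorem A (finite samples).** Let $(c,Q)$ be $d$-regular. There is $C=C(K,\Lambda)$ such that, for every $P$ and every $n\ge2$,

$$\mathbb ER_n\le C\,\frac{s_d(\kappa_n)}{n},\qquad\text{and, if }\sigma>0,\qquad \mathcal K_n(P)\le \frac{C}{\sigma^2}\,\frac{s_d(\kappa_n)}{\sqrt n}.$$

Call $(c,Q)$ **piecewise $d$-regular** if $Q$ is a finite mixture of measures $(\Psi_l)_\#\tilde Q_l$, where each $\Psi_l:K_l\to\mathcal Y$ is continuous and $(c(\cdot,\Psi_l(\cdot)),\tilde Q_l)$ is $d_l$-regular with $d_l\le d$. For smooth costs this includes densities bounded above and below on closed manifolds, possibly disconnected, together with finitely many atoms. The limit in (CLT) can then be non-Gaussian. Put

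$$\alpha_d=\frac{2(d-1)}{d+2}.$$

**Theorem B (limit theorem).** (CLT) holds in each of the following cases.

1. $P$ is finitely supported.
2. $(c,Q)$ is piecewise $d$-regular and $s_d(\kappa_n)=o(\sqrt n)$.
3. The cost is quadratic, $Q$ is a finite mixture of regular measures on $\mathbb R^4$, and $P$ is singular with respect to Lebesgue measure.
4. The cost is quadratic, $Q$ is a finite mixture of regular measures on $\mathbb R^d$ with $d\ge5$, and $P=\sum_ip_i\delta_{x_i}$ with $p_i=o(i^{-\alpha_d})$.

Case 1 is the theorem of [1]. Case 2 includes every $P$ when $d\le3$. It includes every discrete $P$ when $d=4$, since then $\kappa_n=o(n)$. Case 4 includes measures for which the Donsker hypothesis of [4] fails; see the remark ending Section 8.

**Theorem C (sharpness).** Let the cost be quadratic.

1. Let $d\ge3$ and let $Q$ be uniform on $[0,1]^d$. Let $\mathcal P_m$ be the set of laws supported on at most $m$ points of $[0,2]^d$ with $\sigma\ge1/4$. For $m,n\ge2^d$, with constants depending only on $d$,
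$$\sup_{P\in\mathcal P_m}\mathbb ER_n\asymp\frac{(m\wedge n)^{1-2/d}}n,\qquad \sup_{P\in\mathcal P_m}\mathcal K_n(P)\asymp 1\wedge\frac{(m\wedge n)^{1-2/d}}{\sqrt n}.$$
2. If $d\ge4$, $Q$ is regular and $P$ is not singular, then (CLT) fails.
3. If $d\ge5$ and $Q$ is uniform on $[0,1]^d$, then (CLT) fails for some discrete $P$ on $[0,1]^d$ with $p_i=O(i^{-\alpha_d})$.

Thus for $d\ge4$ the Gaussian approximation holds uniformly over $\mathcal P_{m_n}$ **if and only if $m_n=o(n^{d/(2d-4)})$**. For regular $Q$ in $\mathbb R^4$, (CLT) holds **if and only if $P$ is singular**.

Some hypothesis on $Q$ is needed in Theorem A: for the quadratic cost with $P=Q$ supported on two points, the bias has order $n^{-1/2}$.

### Method

We give the sample uniformly random weights, as in Rubin's Bayesian bootstrap, and integrate by parts on the simplex. This bounds the bias by traces of inverse Hessians of semidiscrete dual problems. We then bound every eigenvalue of such a Hessian by a piecewise affine approximation error of the potential.

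Using the Brascamp–Lieb or Prékopa–Leindler inequality to control the first eigenvalue is due to Delalande and Mérigot [12], and to Delalande [13] for the entropic problem; see [14] for other costs. Here that argument is applied on each cell of an adapted convex partition.

## 2. Duality and stability

In Sections 2–6, $(c,Q)$ is $d$-regular. Positive constants $C,c_0$ depend only on $K$ and $\Lambda$ and may change from line to line. We write $|A|$ for Lebesgue measure.

Write $c(x,y)=\chi(y)-a(x,y)$. Take $\chi=|y|^2/2$ in the quadratic case, so that $a=\langle x,y\rangle-|x|^2/2$, and $\chi=\Lambda|y|^2$ otherwise. Then $|a|\le C$, and each $a(x,\cdot)$ belongs to the class $\mathcal U$ of convex $L$-Lipschitz functions on $K$, where $L=L(K,\Lambda)$. Define

$$u^\flat(x)=\min_y\{u(y)-a(x,y)\},\qquad g^\sharp(y)=\max_x\{a(x,y)+g(x)\},$$

and $J_\mu(u)=\mu u^\flat-Qu$. We have $g^\sharp\in\mathcal U$ and $(g^\sharp)^\flat\ge g$. Kantorovich duality [19, Theorem 5.10] therefore gives

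$$T(\mu):=T(\mu,Q)-Q\chi=\max_{u\in\mathcal U}J_\mu(u).$$

Let $u_\mu$ be a maximizer with $Qu_\mu=0$, and put $f_\mu=u_\mu^\flat$. Both are bounded by $C$. The next lemma is a form of the stability estimates of [12, 14].

**Lemma 1.** For all $u\in\mathcal U$,
$$\inf_{t\in\mathbb R}\|u-u_\mu-t\|_{L^2(Q)}^2\le C\,(T(\mu)-J_\mu(u)).$$

*Proof.* Add constants to $u$ and $u_\mu$ to get $u_0,u_1$ with $\int_Ke^{-u_i}=1$. Put $\bar u=(u_0+u_1)/2$ and $v=((u_0^\flat+u_1^\flat)/2)^\sharp$. All these functions are bounded by $C$. Convexity of $a(x,\cdot)$ gives

$$v\big(\tfrac{y_0+y_1}2\big)\le\tfrac12\big(u_0(y_0)+u_1(y_1)\big).$$

Hence $v\le\bar u$, and $\int_Ke^{-v}\ge1$ by the Prékopa–Leindler inequality. It follows that

$$c_0Q(u_0-u_1)^2\le\tfrac12\int_K(e^{-u_0/2}-e^{-u_1/2})^2=1-\int_Ke^{-\bar u}\le\int_K(e^{-v}-e^{-\bar u})\le C\,Q(\bar u-v).$$

Finally, $T(\mu)\ge J_\mu(v)\ge\frac12(J_\mu(u)+T(\mu))+Q(\bar u-v)$. ∎

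In particular $u_\mu$ is unique. Applied with $\mathcal X=\operatorname{supp}P$, this gives uniqueness in $\mathrm{Opt}$ up to constants, since any $f\in\mathrm{Opt}$ equals $(f^\sharp)^\flat$. So we may take $f=f_P$.

If $\mu_k\to\mu$ weakly, then $J_{\mu_k}\to J_\mu$ uniformly on $\mathcal U$, because the functions $u^\flat$ are equicontinuous. On $\mathcal U$, convergence in $L^2(Q)$ implies uniform convergence. Hence $T(\mu_k)\to T(\mu)$ and $u_{\mu_k}\to u_\mu$ uniformly.

Define $\Gamma(x,y)=u_P(y)-a(x,y)-f_P(x)\ge0$. Then

$$R_n=T(P_n)-J_{P_n}(u_P)=\min_{\pi\in\Pi(P_n,Q)}\int\Gamma\,d\pi.\tag{1}$$

## 3. The bias is controlled by piecewise affine approximation

For $u\in\mathcal U$ and $j\ge1$, let

$$e_j(u)=\inf\big\{\|u-\max(\ell_1,\dots,\ell_j)\|_{L^\infty(K)}:\ \ell_1,\dots,\ell_j\text{ affine}\big\}.$$

This quantity is bounded by $C$, nonincreasing in $j$, invariant under adding constants to $u$, and $1$-Lipschitz in $u$ for the uniform norm.

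Let $w$ be uniform on the simplex $\Sigma_k=\{w\in\mathbb R_+^k:\sum w_i=1\}$, independent of the sample. Put

$$\mu_k=\sum_{i=1}^kw_i\delta_{X_i},\qquad B_k=\mathbb E\sum_{j=1}^{N_k-1}e_j(u_{\mu_k}).$$

**Proposition 2.** For every $P$ and $n$, we have $\displaystyle b_n(P,Q)\le C\sum_{k>n}B_k/k^2$.

Let $\mathbf v_i$ denote the vertices of the simplex. For a function $\varphi$ smooth in its relative interior, define the Wright–Fisher operator

$$\mathcal L\varphi(w)=\sum_iw_i\,D^2\varphi(w)[\mathbf v_i-w,\mathbf v_i-w].$$

**Lemma 3.** Let $k\ge2$, and let $\varphi$ be convex and continuous on $\Sigma_k$ and smooth in its relative interior. If $w^{(i)}$ is uniform on the face $\{w_i=0\}$, then

$$\frac1k\sum_{i=1}^k\mathbb E\varphi(w^{(i)})-\mathbb E\varphi(w)=\frac{\mathbb E\,\mathcal L\varphi(w)}{k(k-1)}.$$

*Proof.* Fix $i$. Write $w=t\mathbf v_i+(1-t)w^{(i)}$, where $t$ is independent of $w^{(i)}$ and has density $(k-1)(1-t)^{k-2}$. Put $\psi(t)=\varphi(w)$ and $g(t)=t(1-t)^k$.

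The $i$-th term of $\mathcal L\varphi$ is $t(1-t)^2\psi''(t)$. Its expectation given $w^{(i)}$ is

$$(k-1)\int_0^1g\psi''=(k-1)\Big(\psi(0)+\int_0^1g''\psi\Big).$$

The boundary terms $g\psi'$ vanish because $\psi$ is convex and continuous on $[0,1]$. Since $g''=(1-t)^{k-2}[k(k-1)t-2k(1-t)]$, the $i$-th term has expectation

$$(k-1)\mathbb E\varphi(w^{(i)})+\mathbb E\big[\big(k(k-1)w_i-2k(1-w_i)\big)\varphi(w)\big].$$

The coefficients of $\varphi(w)$ sum over $i$ to $-k(k-1)$. ∎

Now fix distinct points $x_1,\dots,x_s\in\mathcal X$, with $s\ge2$, and fix $\eta>0$. For $z\in\mathbb R^s$ and $p\in\Sigma_s$, define

$$U_z(y)=\eta\log\sum_{i=1}^s e^{(a(x_i,y)+z_i)/\eta},\qquad T_\eta(p)=\sup_z\{\langle p,z\rangle-QU_z\}.$$

The function $U_z(y)$ is jointly convex in $(z,y)$, and $U_z\in\mathcal U$.

Let $\mu=\sum p_i\delta_{x_i}$. Since $U_z^\flat(x_i)\ge z_i$, we have $\langle p,z\rangle-QU_z\le J_\mu(U_z)$. The choice $z_i=f_\mu(x_i)$ gives $U_z\le u_\mu+\eta\log s$. Thus

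$$T(\mu)-\eta\log s\le T_\eta(p)\le T(\mu).\tag{2}$$

Being finite, convex and lower semicontinuous on a simplex, $T_\eta$ is continuous.

For $p$ in the relative interior, the supremum is attained at some $z=z(p,\eta)$, by coercivity modulo constants. For this $z$ we have $J_\mu(U_z)\ge T(\mu)-\eta\log s$. Lemma 1 then gives

$$e_j(U_{z(p,\eta)})\longrightarrow e_j(u_\mu)\qquad(\eta\to0).\tag{3}$$

**Lemma 4.** $T_\eta$ is smooth in the relative interior of $\Sigma_s$, and there

$$\mathcal LT_\eta(p)\le C\sum_{j=1}^{s-1}\big(e_j(U_{z(p,\eta)})+\eta\big).$$

*Proof.* Write $z=z(p,\eta)$. The numbers $\rho_i(y)=\partial U_z(y)/\partial z_i$ form a strictly positive probability vector, and optimality says $Q\rho_i=p_i$. For $h\in\mathbb R^s$ put

$$\bar h(y)=\sum_i\rho_i(y)h_i,\qquad v_h(y)=\sum_i\rho_i(y)(h_i-\bar h(y))^2.$$

The Hessian of $z\mapsto QU_z$ is $H[h,h]=\eta^{-1}Qv_h$, which is positive definite on $\mathbb R^s/\mathbb R\mathbf 1$. By the inverse function theorem, $T_\eta$ is smooth with Hessian $H^{-1}$.

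Let $\lambda_1\le\dots\le\lambda_{s-1}$ be the eigenvalues of $H$ relative to the quadratic form $\operatorname{Var}_p$. Let $(h^j)$ be a corresponding eigenbasis, orthonormal for $\operatorname{Var}_p$. Then

$$\mathcal LT_\eta(p)=\sum_j\frac1{\lambda_j}\sum_ip_i\langle h^j,\mathbf v_i-p\rangle^2=\sum_{j=1}^{s-1}\frac1{\lambda_j}.$$

Fix $j$ and $\varepsilon>e_j(U_z)$. Choose at most $j$ distinct affine functions $\ell_r$ whose maximum is within $\varepsilon$ of $U_z$. The sets $A_r\subset K$ on which $\ell_r$ attains the maximum are convex and partition $K$ up to null sets. Discard those of measure zero. Let $\nu_r$ be the probability measure on $A_r$ with Lebesgue density proportional to $e^{-(U_z-\ell_r)/\varepsilon}$.

Marginals of log-concave functions are log-concave (Prékopa's theorem). Hence

$$t\longmapsto\log\int_{A_r}e^{-(U_{z+th}-\ell_r)/\varepsilon}\,dy$$

is concave. Its second derivative at $0$ is $\varepsilon^{-2}\operatorname{Var}_{\nu_r}\bar h-(\varepsilon\eta)^{-1}\nu_rv_h$. Setting $m_r(h)=\nu_r\bar h$, we obtain

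$$\int\sum_i\rho_i\,(h_i-m_r(h))^2\,d\nu_r=\operatorname{Var}_{\nu_r}\bar h+\nu_rv_h\le\frac{\varepsilon+\eta}\eta\,\nu_rv_h.$$

On $A_r$ we have $|U_z-\ell_r|\le\varepsilon$. We may therefore replace $\nu_r$ by $Q|_{A_r}$ in the first and last integrals, keeping $m_r(h)$ fixed, at the cost of a factor $C=\Lambda^2\exp(2)$.

Suppose all the $m_r(h)$ are equal. Summing over $r$ and using $Q\rho_i=p_i$ gives

$$\operatorname{Var}_ph\le C(\varepsilon+\eta)H[h,h].$$

Such $h$ form a subspace of $\mathbb R^s/\mathbb R\mathbf1$ of codimension at most $j-1$. The min–max principle yields $1/\lambda_j\le C(\varepsilon+\eta)$. Let $\varepsilon\downarrow e_j(U_z)$ and sum over $j$. ∎

*Proof of Proposition 2.* Put $t_k=\mathbb ET(\mu_k)$. Condition on $X_1,\dots,X_k$, and let $x_1,\dots,x_s$ be their distinct values, so $s=N_k$. If $s=1$, the cost does not depend on $w$, and the sample contributes nothing to $t_{k-1}-t_k$.

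Otherwise, let $p(w)\in\Sigma_s$ be obtained by adding the weights of equal observations, and put $\varphi(w)=T_\eta(p(w))$. The chain rule gives $\mathcal L\varphi(w)=(\mathcal LT_\eta)(p(w))$. Apply Lemmas 3 and 4, and let $\eta\to0$ using (2), (3) and dominated convergence. After averaging over the sample, each face of $\Sigma_k$ contributes $t_{k-1}$. Hence

$$t_{k-1}-t_k\le\frac{CB_k}{k(k-1)}.$$

Since $\mathbb E\sum_iw_i^2=2/(k+1)$, we have $\mu_k\to P$ weakly in probability, so $t_k\to T(P)$. Convexity of $T$ and Jensen's inequality in $w$ give $\mathbb ET(P_n)\le t_n$. Summing over $k>n$ completes the proof. ∎

## 4. Two approximation lemmas

The first lemma is a volume-sensitive version of the Dudley–Bronshtein–Ivanov approximation theorem [15]. Volume products have been used for polytope approximation by Arya, da Fonseca and Mount [16].

**Lemma 5.** Let $v,u\in\mathcal U$ satisfy $v\le u$, with equality at some point. Put $E=\{v<u\}$. For each $j\ge0$ there are affine functions $\ell_1,\dots,\ell_j$ such that

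$$0\le u-\max(v,\ell_1,\dots,\ell_j)\le C|E|^{1/d}(j+1)^{-2/d}.$$

In particular, taking $v$ to be a supporting affine function,

$$e_j(u)\le Cj^{-2/d}\qquad(u\in\mathcal U,\ j\ge1).\tag{4}$$

*Proof.* Start with $v_0=v$. Given $v_r$, let $y_r$ attain $\delta_r=\max_K(u-v_r)$. Stop if $\delta_r=0$. Otherwise let $\ell_{r+1}$ support $u$ at $y_r$, with slope $\zeta_r$ of norm at most $L$, and set $v_{r+1}=\max(v_r,\ell_{r+1})$.

Write $g^*(\zeta)=\max_{y\in K}\{\langle\zeta,y\rangle-g(y)\}$. We claim that, for a fixed ball $B$,

$$\int_K(v_{r+1}-v_r)\cdot\int_B(v_r^*-v_{r+1}^*)\ge c_0\,\delta_r^{d+2}.\tag{5}$$

Put $\delta=\delta_r$, $\psi=\ell_{r+1}-v_r$ and $D=\{y\in K:\psi(y)\ge0\}$. The function $\psi$ is concave and $2L$-Lipschitz, with $\psi(y_r)=\delta$. It is at least $\delta/2$ on $(y_r+D)/2$. So the first integral in (5) is at least $2^{-d-1}\delta|D|$.

Let $S=\frac\delta2(D-D)^\circ$, where $^\circ$ denotes the polar body. By John's ellipsoid theorem, $|S|\ge c_0\delta^d/|D|$.

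Since $v$ touches $u$, the number $\tau=\delta/(2L\operatorname{diam}K)$ is at most $1$. The Lipschitz bound gives $D\supset y_r+\tau(K-y_r)$. Thus $S\subset L(\operatorname{diam}K)(K-K)^\circ$, and $\zeta_r+S$ lies in a fixed ball $B$.

For $\zeta\in S$,

$$(v_r^*-v_{r+1}^*)(\zeta_r+\zeta)=\max_y\{\langle\zeta,y-y_r\rangle+\psi(y)\}-\max_y\{\langle\zeta,y-y_r\rangle+\min(\psi(y),0)\}.$$

The first maximum is at least $\delta$. In the second, points of $D$ give at most $\delta/2$. For $y\notin D$, write $y-y_r=t(y'-y_r)$ with $t>1$ and $\psi(y')=0$. Concavity gives $\psi(y)\le-(t-1)\delta$, so such a point gives at most $t\delta/2-(t-1)\delta\le\delta/2$.

Hence $v_r^*-v_{r+1}^*\ge\delta/2$ on $\zeta_r+S$. This difference is nonnegative everywhere, and (5) follows.

The steps with $\varepsilon<\delta_r\le2\varepsilon$ are consecutive. Over these steps, the two integrals in (5) telescope to at most $2\varepsilon|E|$ and $2\varepsilon|B|$. Taking square roots in (5) and applying Cauchy–Schwarz, we find that there are at most $C|E|^{1/2}\varepsilon^{-d/2}$ such steps. Summing over $\varepsilon,2\varepsilon,4\varepsilon,\dots$ gives

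$$\#\{r:\delta_r>\varepsilon\}\le C|E|^{1/2}\varepsilon^{-d/2}.$$

For $\varepsilon<\delta_j$, the left side is at least $j+1$. ∎

The second lemma uses Minty's parametrization of a monotone graph. It is analogous to Lutwak's upper semicontinuity of affine surface area.

**Lemma 6.** In the quadratic case, let $P$ be singular and let $\theta\in(0,1)$. There are $\delta>0$ and $j_0$ such that

$$e_j(v)\le C(\theta/j)^{2/d}\qquad\text{whenever } j\ge j_0,\ v\in\mathcal U,\ \|v-u_P\|_\infty\le\delta.$$

*Proof.* Write $u=u_P$. For $v\in\mathcal U$ and $z\in\mathbb R^d$, put

$$y_v(z)=\arg\min_{y\in K}\{v(y)+\tfrac12|y-z|^2\},\qquad x_v(z)=z-y_v(z).$$

We use the standard properties of proximal maps. Both maps are $1$-Lipschitz, $x_v(z)$ is a subgradient of $v$ on $K$ at $y_v(z)$, and $\|y_v-y_u\|_\infty^2\le2\|v-u\|_\infty$. Also $y_v(Z)=K$ for a fixed cube $Z$ containing the closed $L$-neighborhood of $K$.

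Let $\ell_{z'}$ be the affine function with slope $x_v(z')$ supporting $v$ at $y_v(z')$. For a symmetric positive definite matrix $A$, put $F_A=Ax_v+A^{-1}y_v$. Then

$$0\le(v-\ell_{z'})(y_v(z))\le\langle x_v(z)-x_v(z'),\,y_v(z)-y_v(z')\rangle\le\tfrac14|F_A(z)-F_A(z')|^2.\tag{6}$$

Let $N$ be a Borel set with $|N|=0$ and $P(N)=1$. Since $\nabla u$ pushes $Q$ to $P$, there is a null set $N'\subset K$, containing $\partial K$, outside which $\nabla u$ exists and belongs to $N$. Thus every $z$ satisfies $y_u(z)\in N'$ or $x_u(z)\in N$. By the area formula, at almost every $z$ at least one of $Dx_u(z)$, $Dy_u(z)$ is a singular matrix.

Vitali's theorem now gives finitely many disjoint open balls $B(z_l,r_l)\subset Z$ that cover all but measure $\theta$ of $Z$ and have the following property. For some unit vector $\mathbf n_l$, one of $\langle\mathbf n_l,x_u\rangle$, $\langle\mathbf n_l,y_u\rangle$ stays within $\theta^2r_l$ of its central value on the ball. For small $\delta$, the same holds for $v$ with $2\theta^2r_l$.

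Let $A_l$ be the identity on $\mathbf n_l^\perp$. On $\mathbf n_l$, let it multiply by $1/\theta$ if the nearly constant function comes from $x_u$, and by $\theta$ otherwise. Then $F_{A_l}$ maps $B(z_l,r_l)$ into a box with sides $6\theta r_l,2r_l,\dots,2r_l$. On the compact uncovered part of $Z$, use $F_I(z)=z$.

For all $\varepsilon$ below a threshold independent of $v$, these images can be covered by a total of at most $C\theta\varepsilon^{-d/2}$ cubes of side $\sqrt\varepsilon$. For each cube that meets the corresponding image, select one preimage $z'$ in the corresponding ball or uncovered part. By (6), the maximum of the selected $\ell_{z'}$ is within $d\varepsilon/4$ of $v$ on $K$. Take $\varepsilon=(C\theta/j)^{2/d}$. ∎

## 5. Bias bounds

**Proof of the first bound in Theorem A.** By (4) and concavity of $s_d$, we have $B_k\le Cs_d(\kappa_k)$. The sequence $\kappa_k$ is nondecreasing and subadditive, so $\kappa_k\le2k\kappa_n/n$ for $k\ge n$. Proposition 2 gives

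$$\mathbb ER_n\le C\sum_{k>n}\frac{s_d(2k\kappa_n/n)}{k^2}\le C\,\frac{s_d(\kappa_n)}n.\qquad∎$$

**Proposition 7.** In the regular quadratic case, $b_n=o(n^{-1/2})$ in each of the following situations:

- $d=4$ and $P$ is singular;
- $d\ge5$ and $P=\sum p_i\delta_{x_i}$ with $p_i=o(i^{-\alpha_d})$.

*Proof.* By Proposition 2, it suffices to show $B_k=o(\sqrt k)$.

In the first case, $\|u_{\mu_k}-u_P\|_\infty\to0$ in probability. Use Lemma 6 when this norm is at most $\delta$, and (4) otherwise. This gives $B_k\le Cj_0+C\sqrt{\theta k}+o(\sqrt k)$, and $\theta$ is arbitrary.

In the second case, write $\alpha=\alpha_d\in(1,2)$ and $\tau_j=\sum_{i>j}p_i=o(j^{1-\alpha})$. For any $\mu$, apply Lemma 5 with $u=u_\mu$ and

$$v=\max_{i\le j}\{a(x_i,\cdot)+f_\mu(x_i)\}.$$

This is a maximum of $j$ affine functions, each touching $u_\mu$ from below. Under an optimal plan for $(\mu,Q)$, we have $u_\mu(y)=a(x,y)+f_\mu(x)$ almost surely. Therefore $Q(v<u_\mu)\le\mu(\mathcal X\setminus\{x_1,\dots,x_j\})$, and

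$$e_{2j}(u_\mu)\le Cj^{-2/d}\,\mu(\mathcal X\setminus\{x_1,\dots,x_j\})^{1/d}.$$

Now $\mathbb E\mu_k=P$ and $(1+\alpha)/d=1-\alpha/2$. Jensen's inequality gives, uniformly in $k$,

$$\big(\mathbb E\,e_{2j}(u_{\mu_k})^2\big)^{1/2}\le Cj^{-2/d}\tau_j^{1/d}=o(j^{\alpha/2-1}).$$

Take $J=\lceil k^{1/\alpha}\rceil$. Since $N_k\le J+\mathrm{Bin}(k,\tau_J)$, we have $\mathbb EN_k^2=O(J^2)$. Monotonicity of $e_j$ and Cauchy–Schwarz yield

$$B_k\le C+2\sum_{j\le J}\mathbb Ee_{2j}(u_{\mu_k})+\mathbb E[N_k\,e_{2J}(u_{\mu_k})]=o(J^{\alpha/2})=o(\sqrt k).\qquad∎$$

## 6. The Berry–Esseen bound

Put $\delta_n=s_d(\kappa_n)/\sqrt n$. Let $P'$ be the empirical measure of $X_2,\dots,X_n$, and let $R'=T(P')-J_{P'}(u_P)$ be its remainder.

**Step 1: deleting one observation.** We show that

$$|R_n-R'|\le C/n,\qquad\mathbb E|R_n-R'|\le C\delta_n/n.\tag{7}$$

Put $h=f_{P_n}-f_P$ and $h'=f_{P'}-f_P$. The subgradient inequality $T(\nu)\ge T(\mu)+(\nu-\mu)f_\mu$, used in both directions, gives

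$$\frac{h'(X_1)-P'h'}n\le R_n-R'\le\frac{h(X_1)-P_nh}{n-1}.\tag{8}$$

This proves the first part of (7).

Under an optimal plan for $(P_n,Q)$, we have $h(x)=u_{P_n}(y)-u_P(y)+\Gamma(x,y)$ almost surely. By (1), Lemma 1 and $R_n\le C$,

$$P_n|h-P_nh|\le2\inf_tP_n|h-t|\le C\sqrt{R_n}+2R_n\le C\sqrt{R_n}.$$

Exchangeability, (8) and the bias bound now give $\mathbb E(R_n-R')_+\le C\delta_n/n$.

The lower bound in (8) gives

$$n\,\mathbb E(R'-R_n)\le\mathbb E\sup_{u\in\mathcal U,\ Qu=0}(P'-P)u^\flat.$$

The right side is at most $C\delta_n$, for the following reasons.

- Suppose $d\le3$. Bounded convex Lipschitz functions have uniform metric entropy $O(\varepsilon^{-d/2})$ [17], and $u\mapsto u^\flat$ is $1$-Lipschitz in the uniform norm. Dudley's entropy integral gives the bound $C/\sqrt n$.
- Suppose $d\ge4$. Symmetrize and group equal observations, with multiplicities $n_x$. Since $|u^\flat|\le C$, this gives the bound $Cn^{-1}\mathbb E\sum_x\sqrt{n_x}\le C\sqrt{\kappa_n/n}\le C\delta_n$.

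The identity $|t|=2t_+-t$ completes the proof of (7).

**Step 2: Stein's method.** We use the zero-bias coupling and the leave-one-out approach of Chen and Shao; see [18]. Put

$$\xi_i=\frac{f_P(X_i)-Pf_P}{\sigma\sqrt n},\qquad W=\sum_i\xi_i,\qquad\Delta=\frac{\sqrt nR_n}\sigma,\qquad\Delta'=\frac{\sqrt nR'}\sigma.$$

The standardized cost is $W+\Delta$. Both $|\xi_i|$ and $|\Delta-\Delta'|$ are at most $\beta=C/(\sigma\sqrt n)$.

Let $\xi^*$ be independent of the sample, with the zero-bias law of $\xi_1$. Thus $|\xi^*|\le\beta$, and $n\mathbb E[\xi_1g(\xi_1)]=\mathbb Eg'(\xi^*)$ for Lipschitz $g$. Put $W^*=W-\xi_1+\xi^*$.

The function

$$g_z(w)=\sqrt{2\pi}\,e^{w^2/2}\,\Phi(w\wedge z)\,(1-\Phi(w\vee z))$$

solves $g_z'(w)-wg_z(w)=\mathbf 1_{w\le z}-\Phi(z)$ and satisfies $|g_z|,|g_z'|\le1$ [18]. It is also $1$-Lipschitz in $z$. Indeed, for $w<z$ we have $|\partial_zg_z(w)|=\Phi(w)e^{(w^2-z^2)/2}\le1$, and the case $w>z$ is symmetric.

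By symmetry in the observations,

$$\big|\mathbb E[Wg_{z-\Delta}(W)]-n\mathbb E[\xi_1g_{z-\Delta'}(W)]\big|\le n\beta\,\mathbb E|\Delta-\Delta'|.$$

Conditioning on $X_2,\dots,X_n$ gives

$$n\mathbb E[\xi_1g_{z-\Delta'}(W)]=\mathbb E[W^*g_{z-\Delta'}(W^*)]+\mathbb P(W^*+\Delta'\le z)-\mathbb E\Phi(z-\Delta').$$

The first term on the right differs from $\mathbb E[Wg_{z-\Delta}(W)]$ by at most $2\beta+3\beta\,\mathbb E|W|\le5\beta$. Hence

$$\sup_z|\mathbb P(W^*+\Delta'\le z)-\Phi(z)|\le6\beta+\mathbb E\Delta+n\beta\,\mathbb E|\Delta-\Delta'|.$$

Finally, $|W^*+\Delta'-W-\Delta|\le3\beta$. Using (7), the bias bound and $\sigma\le C$, we conclude that

$$\mathcal K_n(P)\le9\beta+\mathbb E\Delta+n\beta\,\mathbb E|\Delta-\Delta'|\le C\delta_n/\sigma^2.$$

This completes the proof of Theorem A. ∎

## 7. Gluing and the proof of Theorem B

We return to the general assumptions of Section 1.

**Proposition 8.** Suppose that an optimal plan for $(P,Q)$ is a finite mixture $\pi=\sum_l\omega_l\pi_l$, with $\omega_l>0$. Let $P_l,Q_l$ be the marginals of $\pi_l$. If $b_n(P_l,Q_l)=o(n^{-1/2})$ for every $l$, then (CLT) holds.

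*Proof.* We may assume $\mathcal X=\operatorname{supp}P$. Normalize potentials, including those in $\mathrm{Opt}$, by $\max f=0$.

*Compactness.* Replacing a continuous $f$ by $f^{cc}=\inf_y\{c(\cdot,y)-f^c(y)\}\ge f$ does not decrease the dual value. We may thus restrict to functions sharing the modulus of continuity of $\{c(\cdot,y)\}$. Elements of $\mathrm{Opt}$ already satisfy $f=f^{cc}$, because $P$ has full support.

Cover $\mathcal X$ by finitely many open balls on which these functions oscillate by at most $1$. For some $\beta>0$, each ball has mass at least $\beta$ under $P$ and, almost surely for large $n$, under $P_n$. Let $\mu$ be one of these measures.

The function $\bar c=\max_xc(x,\cdot)$ is $Q$-integrable, and $f^c\le\bar c$. If $\mu f+Qf^c\ge-1$, it follows that $\min f\ge-1-(1+Q\bar c)/\beta$.

By Arzelà–Ascoli, $\mathrm{Opt}$ is nonempty and compact. Moreover, for large $n$, the problem for $P_n$ has a maximizer $f_n$ in a fixed compact subset of $C(\mathcal X)$. The dual functionals converge uniformly on that subset. Hence $\operatorname{dist}_\infty(f_n,\mathrm{Opt})\to0$ almost surely.

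*Finite dimension.* Every $f\in\mathrm{Opt}$ satisfies $f+f^c=c$ almost surely under each $\pi_l$, so it is optimal for $(P_l,Q_l)$. Let $P_{l,n}$ be an empirical measure of size $n$ from $P_l$. For $f,g\in\mathrm{Opt}$, weak duality gives

$$b_n(P_l,Q_l)\ge\mathbb E\max\{(P_{l,n}-P_l)f,\ (P_{l,n}-P_l)g\}=\tfrac12\mathbb E|(P_{l,n}-P_l)(f-g)|.$$

The hypothesis and the scalar central limit theorem force $f-g$ to be constant on each $\operatorname{supp}P_l$. These supports cover $\mathcal X$, so $\mathrm{Opt}$ spans a finite-dimensional space. Consequently

$$S_n:=\sup_{f\in\mathrm{Opt}}(P_n-P)f\quad\text{satisfies}\quad\sqrt nS_n\Rightarrow\sup_{f\in\mathrm{Opt}}\mathbb G_P(f).$$

*Expansion.* Weak duality gives $T(P_n,Q)-T(P,Q)\ge S_n$.

For the reverse inequality, generate each observation by choosing a label $l$ with probability $\omega_l$ and then sampling from $P_l$. Let $\hat\omega_l$ be the label frequencies, and let $\hat P_l$ be the empirical measure of the observations labelled $l$. Put $Q'=\sum_l\hat\omega_lQ_l$.

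The variables $\rho_l=T(\hat P_l,Q_l)-\hat P_lf-Q_lf^c$ are nonnegative and, by the previous step, do not depend on $f\in\mathrm{Opt}$. Given the labels, their means are $b_{n\hat\omega_l}(P_l,Q_l)$. Thus $\rho_l=o_{\mathbb P}(n^{-1/2})$.

For every $f\in\mathrm{Opt}$, weak duality and joint convexity of $T$ give

$$\begin{aligned}
T(P_n,Q)&\le T(P_n,Q')+(Q-Q')f_n^c\\
&\le\sum_l\hat\omega_l\,T(\hat P_l,Q_l)+(Q-Q')f_n^c\\
&=T(P,Q)+(P_n-P)f+\sum_l\hat\omega_l\rho_l+(Q-Q')(f_n^c-f^c).
\end{aligned}$$

Choose $f$ nearest to $f_n$. The last term is at most $\|f_n-f\|_\infty\sum_l|\hat\omega_l-\omega_l|=o_{\mathbb P}(n^{-1/2})$. Therefore $T(P_n,Q)-T(P,Q)=S_n+o_{\mathbb P}(n^{-1/2})$. ∎

**Proof of Theorem B.** In case 1, split an optimal plan according to the atoms of $P$. Each $P_l$ is then a point mass, so its bias is zero.

In the other cases, write the given mixture as $Q=\sum_l\omega_lQ_l$. Split an optimal plan by $d\pi_l=(dQ_l/dQ)(y)\,d\pi$. Then $P_l\le P/\omega_l$, so singularity and the decay condition pass from $P$ to $P_l$. Propositions 7 and 8 give cases 3 and 4.

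For case 2, let $P^{\rm na}$ be the nonatomic part of $P$. Then

$$\kappa_n(P)=nP^{\rm na}(\mathcal X)+\sum_x\big(1-(1-P\{x\})^n\big).$$

By concavity, $\kappa_n(P_l)\le\kappa_n(P)/\omega_l$. Transport to $Q_l=(\Psi_l)_\#\tilde Q_l$ with cost $c$ has the same value as transport to $\tilde Q_l$ with cost $c(\cdot,\Psi_l(\cdot))$. Theorem A therefore gives $b_n(P_l,Q_l)=o(n^{-1/2})$, and Proposition 8 applies. ∎

## 8. Proof of Theorem C

The cost is now quadratic and $Q$ is regular. We use three observations. First, (1) implies

$$R_n\ge\int\min_{i\le n}\Gamma(X_i,y)\,dQ(y).\tag{9}$$

Second, suppose the optimal map from $Q$ to $P$ sends a ball $B(y,\rho)\subset K$ to a single point $x$. On this ball $\Gamma(x,\cdot)=0$, so $\Gamma(x',\cdot)$ is nonnegative and affine there, with gradient $x-x'$. Hence

$$\Gamma(x',y)\ge\rho\,|x'-x|\qquad(x'\in\mathcal X).\tag{10}$$

Third, **(CLT) implies $\sqrt n\,b_n\to0$**. Changing one observation changes $T(P_n,Q)$ by at most $\Lambda/n$. By the Efron–Stein inequality, the left side of (CLT) therefore has bounded variance. If it converges in law, its means are bounded, so it is uniformly integrable. Its means then tend to the mean of the limit, which is zero by uniqueness of the potential.

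### Part 1: finitely many atoms

The upper bounds follow from Theorem A. For the lower bounds, put $M=\lfloor(m\wedge n)^{1/d}\rfloor\ge2$, and divide $[0,1]^d$ into $M^d$ equal cubes. Let $P$ be uniform on their centers translated by $(1,0,\dots,0)$.

The optimal map $x(y)$ sends each cube to its translated center. On the atoms, $f_P$ is the first coordinate plus a constant. Thus $\sigma^2=(1-M^{-2})/12\ge1/16$, and $P\in\mathcal P_m$.

Let $\rho(y)$ be the distance from $y$ to the boundary of its cube. If $|h|\le t$ on the atoms, then (10) gives, for each atom $x'$,

$$\Gamma(x',y)\ge h(x')-h(x(y))-(2t-\rho(y)/M)_+.$$

Since $Q(\rho<r)\le2dMr$, integration against a plan in (1) gives

$$R_n\ge(P_n-P)h-4dM^2t^2.$$

Put $V=\sum_x|P_n\{x\}-P\{x\}|$. Optimizing over $h$ and $t$ yields $R_n\ge V^2/(16dM^2)$.

Because $M^d\le n$, the second and fourth moments of the binomial law give $\mathbb EV\ge c_0\sqrt{M^d/n}$ and $\mathbb EV^2\le M^d/n$. By the Paley–Zygmund inequality,

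$$\mathbb P\big(R_n\ge c_0M^{d-2}/n\big)\ge c_0.\tag{11}$$

This proves the lower bound on the bias.

Use $W$ and $\Delta\ge0$ from Section 6. By Chebyshev's inequality, the event in (11) still has probability bounded below after intersection with $\{|W|\le C\}$, for a large $C$. Therefore

$$\mathbb E[\arctan(W+\Delta)-\arctan W]\ge c_0\big(1\wedge M^{d-2}/\sqrt n\big).$$

The function $\arctan$ has bounded variation, and $W$ satisfies the classical Berry–Esseen bound. It follows that

$$\mathcal K_n(P)\ge c_0\big(1\wedge M^{d-2}/\sqrt n\big)-C/\sqrt n.\tag{12}$$

Now repeat the construction with just two cells, obtained by halving the first coordinate. Here $\sigma=1/4$. The empirical cost is a function of a $\mathrm{Bin}(n,1/2)$ variable, so its law has an atom of mass at least $c_0/\sqrt n$. Hence $\sup_{\mathcal P_m}\mathcal K_n\ge c_0/\sqrt n$. This absorbs the last term of (12) and proves the claim.

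### Part 2: nonsingular measures

By Lebesgue's differentiation theorem, the set

$$S=\Big\{x:\sup_{r>0}r^{-d}P(B(x,r))<\infty\Big\}$$

has full Lebesgue measure. Since $P$ is not singular, $P(S)>0$. By Alexandrov's theorem, there is then a set of interior points $y$ of $K$, of positive $Q$-measure, at which $u_P$ has a second-order expansion and $x=\nabla u_P(y)\in S$.

Fix such a $y$. For some $A>0$,

$$u_P(y')\le u_P(y)+\langle x,y'-y\rangle+A|y'-y|^2\qquad(y'\in K).$$

Since $\Gamma(x',y')\ge0$, it follows that

$$\Gamma(x',y)\ge\langle x'-x,y'-y\rangle-A|y'-y|^2.$$

Take $y'=y+t(x'-x)$, with $0<t\le1/(2A)$ small enough that $y'\in K$ for all $x'\in\mathcal X$. We get $\Gamma(x',y)\ge t|x'-x|^2/2$.

Since $x\in S$, there is $r>0$ such that, for every $n$, the ball $B(x,rn^{-1/d})$ contains no observation with probability at least $1/2$. Now (9) and Fatou's lemma give $\liminf_n n^{2/d}b_n>0$. For $d\ge4$, this rules out (CLT).

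### Part 3: critical decay

Fix $\alpha>1$. Choose an integer $A>d$ with $A(\alpha-1)>\alpha d$, and put $M_l=2^{A^l}$ for $l\ge1$. Let $\nu$ give mass $\gamma M_l^{-\alpha}$ to each *level $l$* point

$$\frac{2i-1}{2M_l},\qquad1\le i\le M_l,$$

where $\gamma$ makes $\nu$ a probability measure. Put $P=\nu^{\otimes d}$.

For coordinate levels $(l_1,\dots,l_d)$, there are $H=\prod_rM_{l_r}$ atoms, each of mass $\gamma^dH^{-\alpha}$. The number $H$ is a power of two. Since $A>d$, it determines the levels up to permutation. Thus $O(t^{-1/\alpha})$ atoms have mass at least $t$, and the ordered masses satisfy $p_i=O(i^{-\alpha})$.

Take $M=M_l$ and $n=\lceil M^{\alpha d}\rceil$. The optimal map from $Q$ to $P$ is the product of the one-dimensional monotone maps. Each of the $M^d$ atoms $x$ whose coordinates all have level $l$ therefore receives a cube of side $\gamma M^{-\alpha}$.

As $l\to\infty$, the probability that $x$ is not observed tends to $\exp(-\gamma^d)$. The probability that some observation has a coordinate of level above $l$ is $O(nM^{-A(\alpha-1)})\to0$. Points of level at most $l$ lie in $(2M)^{-1}\mathbb Z$. So, with probability bounded below, all observations are at distance at least $1/(2M)$ from $x$.

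Apply (10) on the concentric half-size cube inside the cell of $x$, and sum over $x$ in (9). We obtain

$$\sqrt n\,b_n\gtrsim M^{\alpha d/2}\cdot M^{d-\alpha d}\cdot M^{-1-\alpha}=M^{d-1-\alpha(d+2)/2}.$$

For $\alpha=\alpha_d$ the exponent is zero, so (CLT) fails. ∎

**Remark (beyond the Donsker condition).** For $d\ge5$, choose $\alpha_d<\alpha<2-4/d$ in the last construction. Then (CLT) holds by Theorem B.

Consider the $c$-concave functions $\operatorname{dist}(\cdot,S)^2/2$, where $S$ is a nonempty subset of the $m=M^d$ atoms used above. By the Varshamov–Gilbert bound, $e^{c_0m}$ of them are pairwise $\varepsilon$-separated in $L^2(P)$, with $\varepsilon\asymp m^{-2/d+(1-\alpha)/2}$. Since $\varepsilon\sqrt m\to\infty$, Sudakov's inequality shows that the class is not $P$-Donsker. These cases of Theorem B thus lie outside the general Donsker criterion of [4], as well as its summability condition.
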